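# Minimal fibrations of diagrams by deleting redundant cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broto, Flores and Giraldo proved that, over an artinian EI-category, every fibration of diagrams of simplicial sets with free total diagram deforms fibrewise onto a minimal fibration. We give a short proof: well-order the cells and delete the redundant ones. What remains is a free deformation retract for every index category and every well-order, and a suitable order makes it minimal. We also determine exactly which index categories satisfy the theorem.

## 1. Introduction

We prove the main theorem of [BFG], with its original hypotheses and an arbitrary base diagram. The terms are defined in §2.

**Theorem 1** (Broto–Flores–Giraldo). *Let $\mathcal C$ be a small artinian EI-category, and let $p\colon X\to B$ be a fibration of $\mathcal C$-diagrams with $X$ free. Then $X$ has a strong fibrewise deformation retract $M$ such that $M$ is free and $p|_M\colon M\to B$ is a minimal fibration.*

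### Previous work

For the trivial category this is the classical theorem of Barratt, Gugenheim and Moore [BGM]. Cisinski [C] proved an analogue for presheaves on Eilenberg–Zilber categories, with monomorphisms as cofibrations. Moerdijk and Nuiten [MN] treated dendroidal sets and a class of generalised Reedy categories. These proofs select representatives of homotopy classes of cells and build the retract from them.

The only earlier proof of Theorem 1 that I know is the one in [BFG], which follows the same plan. There, non-invertible morphisms turn the homotopy relation into a preorder, and the selection becomes a problem in itself. That proof takes six steps and an appendix. An example in [BFG], indexed by the non-positive integers, shows that some hypothesis on $\mathcal C$ is needed.

### What is new

Our proof constructs no system of representatives. We define $M$ by a formula from an arbitrary well-order of the generators, and we deform each cell as far down that order as it will go. This extremal choice forces the cell into $M$ (Lemma 3). The hypotheses on $\mathcal C$ enter only afterwards, to choose the order and check minimality.

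| In [BFG] | Here |
|---|---|
| Appendix: construct, by maximal chains, a minimal set of generators that dominates all others and prefers degenerate ones | Not needed; the generators are just sorted |
| Step 1: prove that this set is closed under degeneracies | Not needed; two observations from that step reappear in the final check |
| Steps 2–3: obtain a maximal free subdiagram by Zorn's lemma and prove it saturated | Formula (2) |
| Steps 4–5: apply Zorn's lemma to partial homotopies, lifting in the model category of diagrams | Induction on dimension, with one 1-horn and one 2-horn in a Kan fibration |
| Step 6: check minimality | The final check in §3 |

The axiom of choice is still used. The skeletal induction is classical. Viewing relative homotopies as paths in a fibre is standard (compare [C, §2]), as is defining a subcomplex by a condition on all faces (compare [L, §2.3.3]). The deletion rule imitates the usual way of extracting a basis from a well-ordered spanning set of a vector space.

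Since Lemma 3 holds for every small category, the proof also leads to the exact range of the theorem. To my knowledge this result is new. For an element $a$ of a functor $\mathcal C\to\mathbf{Set}$, let $\langle a\rangle$ be the subfunctor consisting of all images of $a$. Such subfunctors are called *cyclic*.

**Theorem 2.** *For a small category $\mathcal C$, the conclusion of Theorem 1 holds for all fibrations with free total diagram if and only if both of the following hold:*

- **(A)** *In every functor $\mathcal C\to\mathbf{Set}$, every ascending sequence of cyclic subfunctors stabilises.*
- **(S)** *Every split epimorphism of $\mathcal C$ is invertible.*

*In particular, the conclusion holds for every finite monoid, and it holds for an EI-category exactly when that category is artinian.*

For monoids, (A) is Isbell's Condition A [I]. The proof of Theorem 1 is complete at the end of §3. Section 4 proves Theorem 2.

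## 2. Definitions and standard facts

The definitions are those of [BFG]. We state them objectwise, using that a map of diagrams $\mathcal C(c,-)\times K\to X$ is the same as a simplicial map $K\to X(c)$.

A small category $\mathcal C$ is *EI* if all its endomorphisms are invertible. It is *artinian* if, for every sequence $\cdots\to c_2\to c_1\to c_0$, there is a morphism $c_i\to c_{i+1}$ for all large $i$.

A *diagram* is a functor $X$ from $\mathcal C$ to simplicial sets. Its simplices are those of $\coprod_c X(c)$, and we write $fz$ for $X(f)(z)$. A *fibration* $p\colon X\to B$ is an objectwise Kan fibration.

A subdiagram $M\subseteq X$ is a *strong fibrewise deformation retract* if there is a homotopy $H\colon X\times\Delta^1\to X$ over $B$, constant on $M$, with $H_0(X)\subseteq M$ and $H_1=\mathrm{id}$. Then $p|_M$ is a retract of $p$, and hence a fibration.

**Free diagrams.** A *basis* of $X$ is a set $\Sigma$ of simplices, closed under degeneracies, such that each simplex $z$ equals $fx$ for a unique $x\in\Sigma$ and a unique morphism $f$. A diagram with a basis is *free*. Elements of $\Sigma$ are *generators*, and we write $|z|=x$. By uniqueness,

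$$|fz|=|z|,\qquad |s_iz|=s_i|z|. \tag{1}$$

In particular, $z$ is degenerate if and only if $|z|$ is.

**Three facts about simplicial sets.**

**(F1)** Since $X(c)\to B(c)$ is a Kan fibration, so is the restriction map

$$\rho\colon X(c)^{\Delta^n}\longrightarrow X(c)^{\partial\Delta^n}\times_{B(c)^{\partial\Delta^n}}B(c)^{\Delta^n}$$

[GJ, Proposition I.5.2]. Its fibres are Kan complexes, so being joined by an edge in a fibre is an equivalence relation on vertices.

**(F2)** The $n$-skeleton of a simplicial set is obtained from the $(n-1)$-skeleton by attaching one copy of $\Delta^n$ along $\partial\Delta^n$ for each nondegenerate $n$-simplex [GJ, §I.2].

**(F3)** Degenerate simplices with the same faces are equal [M, §9]. Here is the proof. Let them be $s_iu$ and $s_jv$, with $i\le j$. If $i<j$, then $u=d_is_jv=s_{j-1}d_iv$, so $s_iu=s_js_id_iv$. Thus both lie in the image of $s_j$, and every $z$ in that image equals $s_jd_jz$.

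**Minimality.** Simplices $u,v\in X(c)_n$ are *$p$-homotopic*, written $u\simeq v$, if they are homotopic over $B(c)$ relative to $\partial\Delta^n$. This says that they are joined by an edge in a fibre of $\rho$. If $u\simeq v$, then $u$ and $v$ have the same faces, and $fu\simeq fv$ for every $f$ with source $c$.

Write $x\preceq y$ if $fx\simeq y$ for some morphism $f$. The fibration $p$ is *minimal* if $X$ is free and $x\preceq y$ implies $x=y$ for generators $x,y$.

This condition does not depend on the basis. Indeed, the subfunctors $\langle x\rangle$, for generators $x$ of dimension $n$, are the connected components of the functor $X_n$. The relation $x\preceq y$ says that every element of $\langle y\rangle$ is $p$-homotopic to an element of $\langle x\rangle$.

## 3. Proof of Theorem 1

Let $\mathcal C$ be any small category, $p\colon X\to B$ a fibration, $\Sigma$ a basis of $X$, and $<$ any well-order on $\Sigma$. Call a generator $y$ **redundant** if it is nondegenerate and $x\preceq y$ for some generator $x<y$. Put

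$$M=\{\,z\in X : \text{there is no simplicial operator }\theta\text{ for which }|\theta^*z|\text{ is redundant}\,\}. \tag{2}$$

**Lemma 3.** *$M$ is a free subdiagram with basis $\Sigma\cap M$, and it is a strong fibrewise deformation retract of $X$.*

*Proof.* By definition, $M$ is closed under simplicial operators. By (1), $fz\in M$ if and only if $z\in M$. So $M$ is a subdiagram with basis $\Sigma\cap M$. Moreover:

$$\text{if all faces }d_iz\text{ lie in }M\text{ and }|z|\text{ is not redundant, then }z\in M. \tag{3}$$

Indeed, for $\theta\ne\mathrm{id}$, the simplex $\theta^*z$ either is obtained from a face $d_iz$ or is degenerate, and degenerate generators are never redundant.

We build $H$ by induction on skeleta, starting with $\mathrm{sk}_{-1}X=\emptyset$. Suppose we have a homotopy $H\colon \mathrm{sk}_{n-1}X\times\Delta^1\to X$ over $B$ that starts in $M$, ends at the inclusion, and is constant on $M\cap\mathrm{sk}_{n-1}X$.

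The nondegenerate $n$-simplices of $X$ are exactly the simplices $fx$ with $x$ a nondegenerate generator of dimension $n$, and this expression is unique. By (F2), it suffices to extend $H$ over each such generator $x\in X(c)_n$ by a homotopy $H_x$ with the same properties. Using $X(f)\circ H_x$ on $fx$ then gives a natural extension to $\mathrm{sk}_nX$.

If $x\in M$, take $H_x$ constant. Otherwise, the homotopy already given on the boundary of $x$, together with the constant homotopy of $p(x)$, is an edge $\gamma$ in the target of $\rho$ that ends at $\rho(x)$. By (F1), $\gamma$ lifts to an edge $z\to x$. **Among all such lifts, choose $H_x\colon z\to x$ with $|z|$ least.** It remains to show that $z\in M$.

The faces of $z$ lie in $M$ by the induction hypothesis. Suppose that $|z|$ is redundant, say $fw\simeq|z|$ for a generator $w<|z|$. Write $z=h|z|$ and put $z'=hfw$. Then $|z'|=w$, and there is an edge $z'\to z$ in a fibre of $\rho$. Fill the horn $z'\to z\to x$ over the degenerate triangle $s_0\gamma$. The third edge is a lift $z'\to x$ of $\gamma$ with $|z'|<|z|$, contrary to our choice. So $|z|$ is not redundant, and $z\in M$ by (3). ∎

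*Proof of Theorem 1.* In an EI-category, $f\colon c\to d$ is invertible as soon as some $g\colon d\to c$ exists, since $fg$ and $gf$ are then both invertible. As $\mathcal C$ is artinian, there is therefore no infinite sequence $\cdots\to c_1\to c_0$ of non-invertible morphisms. So well-founded recursion defines ordinals

$$\operatorname{rk}d=\sup\{\operatorname{rk}c+1 : \text{there is a non-invertible morphism }c\to d\}.$$

Well-order $\Sigma$ by putting the degenerate generators first, and then the nondegenerate generators $x\in X(c)$ in order of $\operatorname{rk}c$. Break ties by any well-order. By Lemma 3, it remains to prove that $p|_M$ is minimal.

A $p|_M$-homotopy is a $p$-homotopy. So suppose, for a contradiction, that $x\ne y$ are generators in $M$ with $fx\simeq y$ for some $f\colon c\to d$. By (2), neither is redundant.

They are not both degenerate, since (F3) would give $fx=y$ and hence $x=y$. So the later of the two is nondegenerate. It cannot be $y$, which would then be redundant. Thus $y<x$, and $x$ is nondegenerate. There are two cases.

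1. *$y$ is nondegenerate.* Then $\operatorname{rk}d\le\operatorname{rk}c$, so $f$ is invertible.
2. *$y$ is degenerate.* By (1), $y=s_iw$ for a generator $w$. Then $fd_ix=d_iy=w$, so $|d_ix|=w$. Hence $d_ix=gw$ for some $g\colon d\to c$, and again $f$ is invertible.

In both cases $f^{-1}y\simeq x$. So $y\preceq x$ and $y<x$, which makes $x$ redundant. This is a contradiction. ∎

## 4. Proof of Theorem 2

### Sufficiency

Assume (A) and (S). For generators of dimension $n$, the relation $x\preceq y$ means that $\langle[y]\rangle\subseteq\langle[x]\rangle$ in the functor $X_n/{\simeq}$. By (A), the strict part of $\preceq$ is well-founded. So there are ordinals $\lambda(x)$ such that $\lambda(x)<\lambda(y)$ whenever $x\preceq y$ and $y\not\preceq x$.

Repeat the proof of Theorem 1, now ordering the nondegenerate generators by $\lambda$. In case 1 we have $\lambda(y)\le\lambda(x)$, which gives $y\preceq x$ directly. In case 2 we have $fgw=w$, so $fg=1_d$ by freeness, and $f$ is invertible by (S). The same contradiction follows.

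### Necessity

We need the conclusion of Theorem 1 only for $B=*$. We use the following standard construction.

Let $Y$ be a diagram of Kan complexes, and let $V\to Y_0$ be an objectwise surjection from a coproduct of representable functors. Start with the discrete diagram $X^{(0)}=V$. For $n\ge1$, form $X^{(n)}$ by attaching a cell $\mathcal C(c,-)\times\Delta^n$ to $X^{(n-1)}$ for each object $c$ and each compatible pair of maps

$$\partial\Delta^n\to X^{(n-1)}(c),\qquad \Delta^n\to Y(c).$$

The union $X$ is free and has $X_0=V$. By construction, the resulting map $t\colon X\to Y$ is an objectwise trivial Kan fibration. In particular $X\to *$ is a fibration. Let $M$ be a minimal strong deformation retract of $X$. Then:

$$\text{two simplices of }M(c)\text{ with the same faces and the same image under }t\text{ are homotopic in }M(c)\text{ relative to the boundary.} \tag{4}$$

To see this, lift the constant homotopy through $t$ and apply the retraction onto $M$.

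**Condition (A).** Let $\langle a_0\rangle\subseteq\langle a_1\rangle\subseteq\cdots$ be an ascending sequence. Apply the construction to its union $Y$, regarded as a discrete diagram, with any suitable $V$. Every vertex of $X$ is joined to a vertex of $M$, so $t\colon M_0\to Y$ is surjective. Choose generators $x_j\in M_0$ with $a_j\in\langle tx_j\rangle$.

Choose $i$ with $tx_0\in\langle a_i\rangle$. For $j\ge i$ we have $tx_0\in\langle tx_j\rangle$, so $x_j\preceq x_0$ in $M$ by (4). Minimality gives $x_j=x_0$. Hence $a_j\in\langle tx_0\rangle\subseteq\langle a_i\rangle$, and the sequence stabilises.

**Condition (S).** Suppose that $f\colon c\to d$ and $g\colon d\to c$ satisfy $fg=1_d$ and $gf\ne1_c$. Let $G(a)$ be the free abelian group on $\mathcal C(c,a)$. The element $\alpha=[1_c]-[gf]\in G(c)$ is nonzero, and $f\alpha=0$. Apply the construction to

$$Y(a)=\mathcal C(d,a)\times NG(a),\qquad V=Y_0=\mathcal C(d,-),$$

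where $N$ denotes the nerve of a group.

Every edge of $X$ is a loop, so the deformation retract $M$ contains every vertex. Lift the loop $(g,\alpha)$ to $X(c)$, and let $e\in M(c)_1$ be its image under the retraction. The deformation is constant on vertices, and loops in the nerve of a group that are homotopic relative to their endpoints are equal. So $te=(g,\alpha)$. In particular, $e$ is nondegenerate.

Take any generator $w\in M_0$. It is a morphism $d\to d'$. For $h=w\circ f\colon c\to d'$ we have

$$t(he)=(w\circ f\circ g,\;h\alpha)=(w,0)=t(s_0w).$$

By (4), $he\simeq s_0w$ in $M$, so $|e|\preceq s_0w$. Minimality gives $|e|=s_0w$. Thus $e$ is degenerate, a contradiction.

### The special cases

A finite monoid satisfies (S), because one-sided inverses in it are two-sided. It satisfies (A), because a cyclic functor has at most as many elements as the monoid.

An artinian EI-category is covered by Theorem 1. If $\mathcal C$ is not artinian, there is a sequence $\cdots\to c_1\to c_0$ with no morphism $c_i\to c_{i+1}$ for any $i$. In $\operatorname{colim}_i\mathcal C(c_i,-)$, the classes of the identities $1_{c_i}$ generate a strictly ascending sequence of cyclic subfunctors. So (A) fails. ∎
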